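\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Rz}{\mathcal R}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}

\begin{document}

\title{Non-uniform dependence for the inviscid SQG equation by scaling and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Inci's theorem that, for all $s>2$ and $T>0$, the time $T$ solution map of the inviscid SQG equation is nowhere locally uniformly continuous in $H^s(\R^2)$. Besides classical local well-posedness, the proof uses only two symmetries of the equation and the loss of one derivative in the nonlinear term. No particle trajectories or approximate solutions are needed.
\end{abstract}

\section{Introduction}\label{section_introduction}

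We study the Cauchy problem for the inviscid surface quasi-geostrophic (SQG) equation
\begin{equation}\label{sqg}
\partial_t\theta+(u\cdot\nabla)\theta=0,\qquad u=(-\Rz_2\theta,\Rz_1\theta),\qquad \theta(0)=\theta_0 .
\end{equation}
The unknown $\theta(t)$ is a real function on $\R^2$, and $\Rz_k=\partial_k(-\Delta)^{-1/2}$, $k=1,2$, are the Riesz transforms. The origin of the model and its analogy with the Euler equation are explained in \cite{cmt}.

Fix $s>2$. For $T>0$ let $U_T\subseteq H^s(\R^2)$ consist of the data whose $H^s$ solution lives beyond time $T$, and write
\[
\Phi_T:U_T\to H^s(\R^2),\qquad \theta_0\mapsto\theta(T).
\]
These definitions rest on the following classical result.

\begin{Th}\label{lwp}
Let $s>2$. For every $\theta_0\in H^s(\R^2)$ the problem \eqref{sqg} has a unique local solution that is continuous in time with values in $H^s(\R^2)$. For every $T>0$ the set $U_T$ is open and $\Phi_T$ is continuous.
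\end{Th}

Our purpose is to give a simple proof of the main theorem of \cite{inci}.

\begin{Th}[Inci]\label{nonuniform}
Let $s>2$ and $T>0$. There is no non-empty open subset of $U_T$ on which $\Phi_T$ is uniformly continuous.
\end{Th}

The proof in \cite{inci}, like the one for the Euler equation in \cite{inci_euler}, places a narrow hump in the initial datum and displaces it by a small perturbation. To control the displacement one first shows that the Lagrangian flow is a real analytic function of the datum, and this is the hard step. Misio{\l}ek, Vu and Yoneda \cite{mvy} recently treated the generalized SQG family, again with humps and an analytic exponential map. For the Euler equation, non-uniform dependence on bounded sets is due to Himonas and Misio{\l}ek \cite{hm}, and Bourgain and Li \cite{bl} proved nowhere uniform continuity by means of a localized Galilean boost.

Our argument never follows a perturbation from time $0$ to time $T$. By scaling,
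\[
\Phi_T(\lambda\theta_0)=\lambda\,\theta(\lambda T),
\]
so it suffices to find solutions that move a fixed distance in $H^s$ during $[T-1/n,T]$, with $n$ arbitrarily large. By time reversal $\Phi_T$ is an open map, so we may prescribe $\theta(T)$ freely in some open set. Adding an oscillation of frequency about $n$ to $\theta(T)$ then forces the required motion, as one sees by integrating the equation over $[T-1/n,T]$.

The use of homogeneity to turn dependence on the data into regularity in time is an idea of B\'enilan and Crandall \cite{bc} from the theory of nonlinear semigroups. In \cite{inci} the same scaling serves to normalize $T$. A fast wave carried by a slow velocity field is the familiar source of non-uniform dependence, see \cite{kt2,hm}, and comparing a solution with its first order expansion in time is a device used for this purpose by Li, Yu and Zhu \cite{lyz}. Our contribution is the observation that scaling and time reversal reduce the full theorem, for any $T$ and near any datum, to a computation with the nonlinear term alone.

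Theorem \ref{nonuniform} is proved in Section \ref{section_nonuniform}. In \cite{inci} Theorem \ref{lwp} is also deduced from analyticity. To show that none of that theory is needed here, we include a standard energy proof of it in Section \ref{section_lwp} and the Appendix. Only its statement is used in Section \ref{section_nonuniform}.

\section{Eulerian formulation}\label{section_formulation}

From now on $s>2$, and $C$ denotes constants depending only on $s$. We write $H^\sigma$ for the space of real functions on $\R^2$ with finite norm $\|f\|_\sigma=\|\langle\xi\rangle^\sigma\hat f\|_{L^2}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $B_R(f)$ for an open ball in $H^s$. Let $\Pi_n$ be the Fourier projection onto the frequencies $|\xi|>n$. Then
\begin{equation}\label{tail}
\|\Pi_nf\|_0\le n^{-\sigma}\|f\|_\sigma,\qquad \sigma\ge0 .
\end{equation}
Put
\[
Q(f,g)=(\Rz_2f)\,\partial_1g-(\Rz_1f)\,\partial_2g,\qquad Q(f)=Q(f,f),
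\]
so that \eqref{sqg} becomes $\partial_t\theta=Q(\theta)$. The Riesz transforms are bounded on every $H^\sigma$, and $H^{s-1}$ is an algebra embedded in $L^\infty$. Since $Q(f)-Q(g)=Q(f,f-g)+Q(f-g,g)$, we have for $f,g\in H^s$
\begin{align}
\|Q(f,g)\|_0&\le C\|f\|_0\|g\|_s,\label{q0}\\
\|Q(f)-Q(g)\|_{s-1}&\le C(\|f\|_s+\|g\|_s)\|f-g\|_s.\label{qlip}
\end{align}
As in \cite{inci}, a solution on $[0,T]$ is a function $\theta\in C([0,T];H^s)$ satisfying, in $H^{s-1}$,
\begin{equation}\label{integral}
\theta(t)=\theta_0+\int_0^tQ(\theta(t'))\,dt',\qquad 0\le t\le T.
\end{equation}
Because $Q$ is quadratic, if $\theta$ is a solution on $[0,T]$ then so are
\begin{equation}\label{symmetries}
t\mapsto\lambda\,\theta(\lambda t)\quad(0<\lambda\le1)\qquad\text{and}\qquad t\mapsto-\theta(T-t).
\end{equation}

\section{Local well-posedness}\label{section_lwp}

The short time form of Theorem \ref{lwp} is the following statement, which we prove in the Appendix.

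\begin{Prop}\label{prop_local}
Two solutions on $[0,T]$ with the same initial value coincide. For every $M>0$ there is $\tau>0$ such that each $\theta_0\in B_M(0)$ has a solution $\theta$ on $[0,\tau]$, and the map $B_M(0)\to C([0,\tau];H^s)$, $\theta_0\mapsto\theta$, is continuous.
\end{Prop}

In particular a solution on $[0,T]$ can always be continued past $T$. Thus $U_T$ is exactly the set of data having a solution on $[0,T]$.

\begin{proof}[Proof of Theorem \ref{lwp}]
Only the last assertion remains to be shown. Let $\theta$ be a solution on $[0,T]$. Choose $M>\max_t\|\theta(t)\|_s$ and an integer $k\geq T/\tau$. The time $T/k$ map is continuous on the open set $B_M(0)$, which contains $\theta(jT/k)$ for $0\le j\le k$. Hence its $k$-th iterate is defined and continuous near $\theta(0)$, and there it equals $\Phi_T$.
\end{proof}

\section{Non-uniform dependence}\label{section_nonuniform}

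Fix $T>0$. We show that uniform continuity already fails for pairs of data that are multiples of each other.

\begin{Prop}\label{prop_nonuniform}
Let $\theta_*\in U_T$ and let $R>0$ be sufficiently small. Then there are $f_n\in B_R(\theta_*)$ and $\lambda_n\in(0,1]$ with $\lambda_n\to1$ and
\[
\liminf_{n\to\infty}\|\Phi_T(\lambda_nf_n)-\Phi_T(f_n)\|_s>0 .
\]
\end{Prop}

As $(f_n)$ is bounded, $\|\lambda_nf_n-f_n\|_s\to0$. So $\Phi_T$ is not uniformly continuous on $B_{2R}(\theta_*)$, and Theorem \ref{nonuniform} follows. The proposition rests on three lemmas. The first lets us choose the solution at time $T$.

\begin{Lemma}\label{lemma_open}
The map $\Phi_T$ sends open subsets of $U_T$ to open subsets of $H^s$.
\end{Lemma}

\begin{proof}
The reversed solution in \eqref{symmetries} leads from $-\Phi_T(\theta_0)$ to $-\theta_0$. Hence $-\Phi_T$ maps $U_T$ into itself and is its own inverse. Being continuous, it is a homeomorphism of the open set $U_T$.
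\end{proof}

The second lemma says that $Q$ loses a full derivative on every open set.

\begin{Lemma}\label{lemma_loss}
Every non-empty open set $W\subseteq H^s$ contains a sequence $(g_n)$ with
\[
\liminf_{n\to\infty}n^{s-1}\|\Pi_nQ(g_n)\|_0>0 .
\]
\end{Lemma}

\begin{proof}
By density there is $g\in W$, $g\ne0$, with $\hat g$ supported in some disc $|\xi|\le\rho$. The function $a=\Rz_2g$ belongs to every $H^\sigma$, and $a\ne0$ because the symbol of $\Rz_2$ is non-zero almost everywhere. For integers $n>2\rho$ set
\[
w_n(x)=\delta n^{-s}a(x)\sin(2nx_1).
\]
The support of $\hat w_n$ lies within distance $\rho$ of $\{\pm(2n,0)\}$, so $\|w_n\|_s\le4^s\delta\|a\|_0$. We fix $\delta>0$ so small that $g\pm w_n\in W$ for all these $n$. Consider
\[
D_n=\tfrac12\big(Q(g+w_n)-Q(g-w_n)\big)=Q(g,w_n)+Q(w_n,g).
\]
The support of $\hat D_n$ lies within distance $2\rho$ of $\{\pm(2n,0)\}$, so $\Pi_nD_n=D_n$. By the product rule
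\[
D_n=2\delta n^{1-s}a^2\cos(2nx_1)+\delta n^{-s}\sin(2nx_1)\,Q(g,a)+Q(w_n,g).
\]
The last two terms are $O(n^{-s})$ in $L^2$ by \eqref{q0}. Moreover $\int a^4\cos^2(2nx_1)\,dx\to\frac12\int a^4\,dx$ by the Riemann--Lebesgue lemma. Therefore
\[
n^{s-1}\|\Pi_nD_n\|_0\to\sqrt2\,\delta\|a^2\|_0>0 .
\]
By the triangle inequality, one of the two choices $g_n=g\pm w_n$ satisfies $\|\Pi_nQ(g_n)\|_0\ge\|\Pi_nD_n\|_0$.
\end{proof}

The third lemma shows that a solution ending at such a $g_n$ has to move quickly.

\begin{Lemma}\label{lemma_motion}
Let $n\ge1/T$ and $I_n=[T-1/n,T]$. If $\theta$ is a solution on $[0,T]$ with $\|\theta(t)\|_s\le M$ for $t\in I_n$, then
\[
n^{s-1}\|\Pi_nQ(\theta(T))\|_0\le(1+CM)\max_{t\in I_n}\|\theta(t)-\theta(T)\|_s .
\]
\end{Lemma}

\begin{proof}
Call the maximum $\omega$. By \eqref{integral},
\[
Q(\theta(T))=n\big(\theta(T)-\theta(T-1/n)\big)+n\int_{I_n}\big(Q(\theta(T))-Q(\theta(t))\big)\,dt .
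\]
The first term has $H^s$ norm at most $n\omega$. By \eqref{qlip} the second has $H^{s-1}$ norm at most $CM\omega$. Apply \eqref{tail} to them with $\sigma=s$ and $\sigma=s-1$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_nonuniform}]
By Theorem \ref{lwp}, for small $R$ the ball $B_{2R}(\theta_*)$ lies in $U_T$ and $\|\Phi_T\|_s$ is bounded on it by some $M$. The set $W=\Phi_T(B_R(\theta_*))$ is open by Lemma \ref{lemma_open}. Take $g_n\in W$ from Lemma \ref{lemma_loss}, write $g_n=\Phi_T(f_n)$ with $f_n\in B_R(\theta_*)$, and let $\theta_n$ be the solution with initial value $f_n$. By \eqref{symmetries},
\begin{equation}\label{scaling}
\Phi_T(\lambda f_n)=\lambda\,\theta_n(\lambda T),\qquad 0<\lambda\le1 .
\end{equation}
If $n$ is large and $\lambda T\in I_n$, then $\lambda\ge1/2$ and $\lambda f_n\in B_{2R}(\theta_*)$. So \eqref{scaling} gives $\|\theta_n(t)\|_s\le2M$ on $I_n$. Since $\theta_n(T)=g_n$, Lemmas \ref{lemma_loss} and \ref{lemma_motion} provide $\varepsilon>0$ and, for all large $n$, times $\lambda_nT\in I_n$ with
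\[
\|\theta_n(\lambda_nT)-\theta_n(T)\|_s\ge\varepsilon .
\]
Then $\lambda_n\to1$, and by \eqref{scaling}
\[
\|\Phi_T(\lambda_nf_n)-\Phi_T(f_n)\|_s=\|\lambda_n\theta_n(\lambda_nT)-\theta_n(T)\|_s\ge\varepsilon-2M(1-\lambda_n).
\]
The right side tends to $\varepsilon$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop_local}}\label{section_appendix}

Nothing in this appendix is new. We use the energy method, as in \cite{mb}, with an elementary commutator estimate of Kato--Ponce type \cite{kp}. Continuous dependence comes from frequency weights, in the spirit of \cite{kt1}. For $N\ge1$ let
\[
m_N(\xi)=\langle\xi\rangle^s\min\{1,\langle\xi\rangle/N\},\qquad [f]_N=\|m_N\hat f\|_{L^2}.
\]
For $f\in H^s$ we have $[f]_N\le[f]_1=\|f\|_s$ and
\begin{equation}\label{weights}
\|f\|_s\le N^s\|f\|_0+[f]_N,\qquad \lim_{N\to\infty}[f]_N=0,
\end{equation}
the limit by dominated convergence. Let $A_N$ be the Fourier multiplier with symbol $m_N$.

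\begin{Lemma}\label{lemma_energy}
For $f,g\in H^s$,
\begin{equation}\label{energy0}
|\langle Q(f)-Q(g),f-g\rangle_{L^2}|\le C\|g\|_s\|f-g\|_0^2 .
\end{equation}
If moreover $\hat f$ has compact support, then, with $C_0>0$ depending only on $s$,
\begin{equation}\label{energyN}
|\langle A_NQ(f),A_Nf\rangle_{L^2}|\le C_0\|f\|_s[f]_N^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The field $(-\Rz_2f,\Rz_1f)$ is divergence free, so $\langle Q(f,h),h\rangle_{L^2}=0$ for $h\in H^1$. Taking $h=f-g$, we see that the left side of \eqref{energy0} equals $|\langle Q(f-g,g),f-g\rangle_{L^2}|$, and \eqref{q0} applies. Taking $h=A_Nf$, we see that \eqref{energyN} follows from
\begin{equation}\label{commutator}
\|A_NQ(f,f)-Q(f,A_Nf)\|_0\le C\|f\|_s[f]_N .
\end{equation}
To prove this, write $m_N(\xi)=\mu(\langle\xi\rangle)$ with $\mu(r)=\min\{r^s,r^{s+1}/N\}$. The function $\mu$ is increasing and locally Lipschitz, with $\mu(3r)\le3^{s+1}\mu(r)$, and $r\mu'(r)\le(s+1)\mu(r)$ for $r\ne N$. Consequently
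\[
|m_N(\eta+\zeta)-m_N(\eta)|\,|\eta|\le C\big(|\zeta|\,m_N(\eta)+m_N(\zeta)\,|\eta|\big).
\]
Indeed, if $|\zeta|\le|\eta|/2$, then $\langle\eta+\zeta\rangle$ and $\langle\eta\rangle$ differ by at most $|\zeta|$, and between them $\mu'\le Cm_N(\eta)/\langle\eta\rangle$. Otherwise $|\eta|,|\eta+\zeta|\le3|\zeta|$, so $m_N(\eta)$ and $m_N(\eta+\zeta)$ are both at most $Cm_N(\zeta)$.

Hence the Fourier transform of the function in \eqref{commutator} is bounded pointwise by $C\,(|\xi||\hat f|)*(m_N|\hat f|)$. Since $s>2$, the Cauchy--Schwarz inequality gives $\||\xi|\hat f\|_{L^1}\le C\|f\|_s$. Now \eqref{commutator} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_local}]
Solutions belong to $C^1([0,T];L^2)$. By \eqref{energy0} and Gronwall's inequality, any two of them satisfy
\begin{equation}\label{stability}
\|\tilde\theta(t)-\theta(t)\|_0\le\|\tilde\theta_0-\theta_0\|_0\exp\Big(C\int_0^t\|\theta(t')\|_s\,dt'\Big).
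\end{equation}
This proves uniqueness.

Let $\theta_0\in B_M(0)$, $\tau=1/(4C_0M)$ and $P_k=1-\Pi_k$. By \eqref{qlip},
\[
\partial_t\theta^k=P_kQ(\theta^k),\qquad\theta^k(0)=P_k\theta_0
\]
is an ODE in the Hilbert space $P_kH^s$ whose right side is Lipschitz on bounded sets. By \eqref{energyN},
\[
\frac{d}{dt}[\theta^k]_N^2\le2C_0\|\theta^k\|_s[\theta^k]_N^2 .
\]
As long as $t\le\tau$ and $\|\theta^k\|_s\le2M$, this gives $[\theta^k(t)]_N\le e^{1/2}[\theta_0]_N$. The case $N=1$ shows that $\|\theta^k\|_s$ cannot reach $2M$ by time $\tau$. Thus $\theta^k$ exists on $[0,\tau]$, and
\begin{equation}\label{apriori}
[\theta^k(t)]_N\le2[\theta_0]_N,\qquad0\le t\le\tau,\quad N\ge1 .
\end{equation}
By \eqref{tail} and \eqref{qlip}, $\|\Pi_kQ(\theta^k)\|_0\le CM^2k^{1-s}$. Using \eqref{energy0}, we find that for $l\ge k$ the difference $v=\theta^l-\theta^k$ obeys
\[
\frac{d}{dt}\|v\|_0^2\le CM\|v\|_0^2+CM^3k^{1-s},\qquad\|v(0)\|_0\le Mk^{-s}.
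\]
So $(\theta^k)$ is a Cauchy sequence in $C([0,\tau];L^2)$. By \eqref{weights} and \eqref{apriori}, $\|v\|_s\le N^s\|v\|_0+4[\theta_0]_N$. Choosing first $N$ and then $k$ large, we see that $(\theta^k)$ is also a Cauchy sequence in $C([0,\tau];H^s)$. Its limit $\theta$ satisfies \eqref{integral} and inherits the bounds \eqref{apriori}.

Finally, let $\tilde\theta$ be the solution with another initial value $\tilde\theta_0\in B_M(0)$. From \eqref{weights}, \eqref{stability} and \eqref{apriori} we get, for $0\le t\le\tau$,
\begin{align*}
\|\tilde\theta(t)-\theta(t)\|_s&\le CN^s\|\tilde\theta_0-\theta_0\|_0+2[\tilde\theta_0]_N+2[\theta_0]_N\\
&\le(CN^s+2)\|\tilde\theta_0-\theta_0\|_s+4[\theta_0]_N .
\end{align*}
Letting $\tilde\theta_0\to\theta_0$ and then $N\to\infty$ proves continuity.
\end{proof}

\end{document}
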